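\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{remark}
\newtheorem{defi}[theo]{Definition}
\setlist[enumerate]{label=\upshape(\alph*),noitemsep}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\U}{\mathcal U}
\newcommand{\Fmax}{F_{\max}}
\newcommand{\eps}{\varepsilon}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}

\begin{document}

\title[Limit surfaces of locally uniform permutations]{A short proof of the limit-surface theorem for locally uniform random permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sample $n$ independent points from an arbitrary density in the plane. Sj\"ostrand proved that a largest union of $\lfloor r\sqrt n\rfloor$ decreasing subsets is asymptotically described, in size and in location, by the maximizers of a functional on monotone surfaces. We give a short proof of this theorem in its original generality. Given a surface, we cut the plane into thin bands along its level curves and optimize in each band separately. The resulting random variable provides both the lower and the upper bound. No ergodic theorem, covering construction, semicontinuity argument or gluing of surfaces is needed, and the existence of maximizers comes out as a by-product.
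\end{abstract}

\maketitle

\section{Introduction}

A finite set of points in the plane with distinct $x$-coordinates and distinct $y$-coordinates encodes a permutation, and its decreasing subsequences are the subsets that run from north-west to south-east. The permutation is called \emph{locally uniform} when the points are $n$ independent samples from a density. How many of the points can be covered by $r\sqrt n$ decreasing subsets, and where should those subsets be placed?

Sj\"ostrand \cite{Sj} answered both questions by regarding the subsets as level curves of a surface $u$. He found a functional $F_\rho(u)$ which measures the proportion of points that such curves can collect, and he proved that an optimal family of subsets is close to a maximizer of $F_\rho$. Our purpose is to give a simpler proof.

The idea is to let the surface itself partition the plane. Fix a small $\delta$, consider the bands $\{j\delta\le u<(j+1)\delta\}$, and let $Z$ be the number of points collected when each band is given $\delta\sqrt n$ decreasing subsets of its own. Taking the union over the bands shows that $Z$ points can be collected. Conversely, a family whose surface is close to $u$ spends about $\delta\sqrt n$ subsets on each band, so it collects at most about $Z$ points. It remains to compute $Z$. For this we cut the bands by vertical lines, and observe that almost every point lies in a piece that is nearly a parallelogram with constant density.

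\section{Background and significance}

Hammersley \cite{Ham} used subadditivity to prove a law of large numbers for the longest monotone subsequence of a uniform permutation. By Greene's theorem \cite{Gr}, the sizes of the largest unions of $k$ such subsequences are equivalent to the Robinson--Schensted shape, whose limit in the uniform case is due to Logan and Shepp \cite{LS} and to Vershik and Kerov \cite{VK}. For non-uniform densities, Deuschel and Zeitouni \cite{DZ} described a single longest subsequence by a variational problem for curves. The theorem of \cite{Sj} is the counterpart for order $\sqrt n$ subsequences. Dubach \cite{Du} has applied its machinery to conjugation-invariant permutations, and the survey \cite{BFW} describes further related work.

\subsection{Novelty}
The only earlier proof that we know is the one in \cite[Sections 4--10]{Sj}. Besides a compactness argument, it has five parts:
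\begin{enumerate}[label=(\arabic*)]
\item the construction of a local efficiency function $\Phi$ from Sch\"urger's multiparameter ergodic theorem \cite{Sch};
\item a duality argument that maximizes $F_\rho$ on a parallelogram;
\item a Vitali covering by parallelograms adapted to the surface and satisfying nine simultaneous conditions;
\item the upper semicontinuity of $F_\rho$ and a probabilistic version of it;
\item a lemma that glues local surfaces into a global one.
\end{enumerate}
We replace (1) by two applications of Fekete's lemma, and (2)--(5) by one computation for the bands, Proposition~\ref{pr:bands}. No result of \cite{Sj} is assumed. Apart from elementary measure theory, the main theorem needs only two classical facts, stated as Theorems~\ref{th:var} and~\ref{th:diff}.

\subsection{Borrowed ideas}
The results themselves, the encoding $\kappa_P$, and the use of a narrow parallelogram as the local model are Sj\"ostrand's. From his proof we also keep the stacking and trimming of narrow parallelograms, the extension formula \eqref{eq:extend}, the passage from $L^1$ estimates to pointwise estimates by monotonicity, and the final compactness argument. The deduction of concavity and of the limit shape follows his too. Rescaling around a Lebesgue point is the blow-up method of Fonseca and M\"uller \cite{FM}. That matching bounds and compactness produce maximizers is a standard principle of $\Gamma$-convergence \cite{DM}.

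\section{Terminology and results}

\subsection{Probabilistic setting}
We write $\mu$ for Lebesgue measure and $\norm{h}_A$ for $\int_A\abs h\,d\mu$. Measurable sets are Lebesgue measurable, and probability spaces are complete. A statement depending on $\gamma>0$ holds \emph{asymptotically almost surely} (a.a.s.) if it is true on an event whose probability tends to one as $\gamma\to\infty$.

A \emph{density domain} $(\Omega,\rho)$ consists of an open set $\Omega\subset\R^2$ with $0<\mu(\Omega)<\infty$ and an integrable function $\rho\ge0$ on it. We put $\rho=0$ outside $\Omega$. Let $\sigma_\gamma$ be a Poisson process with intensity $\gamma\rho$. Point processes $\tau_\gamma$ on $\Omega$ \emph{approach} $\sigma_\gamma$ if $\#(\tau_\gamma\triangle\sigma_\gamma)/\gamma\to0$ in probability. This covers $n$ independent samples from a probability density: take $\gamma=n$, and read off $n$ terms and a Poisson number of terms from the same sequence of samples.

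We use the following case of the Poincar\'e inequality for Poisson processes \cite[Theorem~18.7]{LP}.

\begin{theo}\label{th:var}
Let $\sigma$ be a Poisson process with $\E\#\sigma<\infty$, and let $h$ be a measurable real function of finite point sets that changes by at most one when a point is added. Then $\operatorname{Var}h(\sigma)\le\E\#\sigma$.
\end{theo}

\subsection{Increasing and decreasing sets}
Order $\R^2$ coordinatewise. A finite set is \emph{decreasing} if no two of its points are comparable, and \emph{increasing} if it can be listed so that both coordinates increase strictly. A \emph{$k$-decreasing} set is a union of $k$ decreasing sets, possibly empty. For finite $X$ and real $k\ge0$, let $\Lambda_k(X)$ be the largest size of a $\lfloor k\rfloor$-decreasing subset of $X$. Subsets attaining this size are called \emph{maximal}.

\begin{lemma}\label{lm:basic}
The number $\Lambda_k(X)$ is increasing in $k$ and in $X$, and the following holds.
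\begin{enumerate}
\item $\Lambda_k(X\cup Y)\le\Lambda_k(X)+\Lambda_k(Y)$, with equality if no point of $X$ is comparable with a point of $Y$.
\item $\abs{\Lambda_k(X)-\Lambda_k(Y)}\le\#(X\triangle Y)$.
\item $\Lambda_{k+l}(X\cup Y)\ge\Lambda_k(X)+\Lambda_l(Y)$ if $X$ and $Y$ are disjoint.
\item $\lfloor k\rfloor\,\Lambda_l(X)\le\lfloor l\rfloor\,\Lambda_k(X)$ if $l\ge k$.
\end{enumerate}
\end{lemma}
\begin{proof}
A subset of a $k$-decreasing set is $k$-decreasing, which gives (b) and the inequality in (a). For the equality, unite the $i$th decreasing set in $X$ with the $i$th decreasing set in $Y$. For (c), use the two families together. For (d), keep the $\lfloor k\rfloor$ largest of $\lfloor l\rfloor$ disjoint decreasing sets.
\end{proof}

Poisson processes $\pi,\pi'$ with integrable intensities $h,h'$ can be coupled so that they share a Poisson process of intensity $\min\{h,h'\}$. Hence, by part (b),
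\begin{equation}\label{eq:couple}
\abs{\E\Lambda_k(\pi)-\E\Lambda_k(\pi')}\le\norm{h-h'}_{\R^2}.
\end{equation}

\subsection{The local parallelogram}
The first result defines the function $\Phi$, by the same limit as in \cite{Sj}.

\begin{theo}\label{th:phi}
Let $\pi_{\beta,\gamma}$ be a Poisson process of intensity $\gamma$ on the rectangle
\[
0<(x+y)/\sqrt2<1,\qquad 0<(y-x)/\sqrt2<\beta.
\]
For each $r\ge0$, the ratio $\Lambda_{r\sqrt\gamma}(\pi_{\beta,\gamma})/\beta\gamma$ converges in $L^1$ to a constant $\Phi(r)$ as $\beta,\gamma\to\infty$. The function $\Phi$ is increasing, concave and continuous, with $\Phi(0)=0$ and $\lim_{r\to\infty}\Phi(r)=1$.
\end{theo}

\subsection{Doubly increasing functions}
A real function $u$ on $A\subseteq\R^2$ is \emph{doubly increasing} if $p\le q$ implies $u(p)\le u(q)$. The bounded ones form the set $\U(A)$, those whose image has diameter at most $r$ form $\U_r(A)$, and those with values in $[0,r]$ form $\U_{0,r}(A)$. Any $u\in\U_{0,r}(A)$ extends to an element of $\U_{0,r}(\R^2)$ by the formula
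\begin{equation}\label{eq:extend}
p\mapsto\sup\bigl(\{0\}\cup\{u(q):q\in A,\ q\le p\}\bigr).
\end{equation}

\begin{theo}[\cite{BH,CC}]\label{th:diff}
A doubly increasing function $\R^2\to\R$ is (totally) differentiable almost everywhere.
\end{theo}

In particular, such a function and its partial derivatives are measurable.

\begin{defi}
For a finite set $P$, let $\kappa_P(p)$ be the largest size of an increasing subset of $\{q\in P:q\le p\}$.
\end{defi}

The function $\kappa_P$ is doubly increasing. Part (c) of the next lemma is Mirsky's theorem \cite{Mi}. We say that a set is in \emph{general position} if no two of its points share a coordinate; this holds almost surely for all our Poisson processes.

\begin{lemma}\label{lm:kappa}
Let $P$ be finite and let $k\ge0$ be an integer.
\begin{enumerate}
\item If $P$ is $k$-decreasing, then $0\le\kappa_P\le k$.
\item If $p_1\le\dots\le p_m$ form an increasing subset of $P$ of size $m$, then $\kappa_P(p_m)-\kappa_P(p_1)\ge m-1$.
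\item If $P$ is in general position and has no increasing subset of size $k+1$, then $P$ is $k$-decreasing.
\end{enumerate}
\end{lemma}
\begin{proof}
An increasing set meets a decreasing set at most once, which gives (a). For (b), append $p_2,\dots,p_m$ to a largest increasing subset of $\{q\in P:q\le p_1\}$. In (c), the sets $P\cap\kappa_P^{-1}(i)$, $1\le i\le k$, cover $P$, and they are decreasing by (b).
\end{proof}

\subsection{A functional}
For $c>0$ and $t\ge0$, put $L(c,t):=c\,\Phi(\sqrt{2t/c})$, and put $L(0,t):=0$. Then $0\le L(c,t)\le c$, and $L$ is continuous in $t$. For $u\in\U(\Omega)$ and $r\ge0$, define
\[
F_\rho(u):=\int_\Omega L(\rho,u_xu_y)\,d\mu,\qquad
\Fmax(r):=\sup_{u\in\U_r(\Omega)}F_\rho(u).
\]
Adding a constant to $u$ does not change $F_\rho(u)$, so the supremum may equally be taken over $\U_{0,r}(\Omega)$.

\subsection{Main result}
The following is the limit-surface theorem.

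\begin{theo}[Sj\"ostrand]\label{th:main}
Let $(\Omega,\rho)$ be a density domain, suppose that $\tau_\gamma$ approaches $\sigma_\gamma$, and fix $r\ge0$.
\begin{enumerate}
\item For every $\eps>0$, the following holds a.a.s. Each maximal $\lfloor r\sqrt\gamma\rfloor$-decreasing subset $P$ of $\tau_\gamma$ satisfies $\norm{\kappa_P/\sqrt\gamma-u}_\Omega<\eps$ for some $u\in\U_{0,r}(\Omega)$ with $F_\rho(u)=\Fmax(r)$.
\item $\Lambda_{r\sqrt\gamma}(\tau_\gamma)/\gamma\to\Fmax(r)$ in probability.
\end{enumerate}
\end{theo}

The second main theorem of \cite{Sj} and the limit shape follow with little extra work.

\begin{theo}[Sj\"ostrand]\label{th:F}
For every density domain, the following holds.
\begin{enumerate}
\item $F_\rho$ has a maximizer in $\U_r(\Omega)$ for each $r\ge0$.
\item $F_\rho$ is concave on $\U(\Omega)$.
\item $\Fmax$ is increasing, concave and continuous, and it tends to $\norm\rho_\Omega$ at infinity.
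\end{enumerate}
\end{theo}

\begin{coro}[Sj\"ostrand]\label{co:shape}
In Theorem~\ref{th:main}, let $\tau_\gamma$ be in general position, and let $\lambda_1\ge\lambda_2\ge\cdots$ be the column lengths of its Robinson--Schensted shape. If $\Fmax$ is differentiable at $r>0$, then $\lambda_{\lfloor r\sqrt\gamma\rfloor+1}/\sqrt\gamma\to\Fmax'(r)$ in probability.
\end{coro}

\subsection{Organization of the paper}
\begin{description}
\item[Section \ref{sec:phi}] We construct $\Phi$.
\item[Section \ref{sec:bands}] We count the points that can be collected in the bands.
\item[Section \ref{sec:main}] We derive the two bounds and prove Theorem~\ref{th:main}.
\item[Section \ref{sec:F}] We prove Theorem~\ref{th:F} and Corollary~\ref{co:shape}.
\item[Section \ref{sec:future}] We mention what is left open.
\end{description}

\section{Existence of \texorpdfstring{$\Phi$}{Phi}}\label{sec:phi}

It is convenient to use parallelograms with vertical ends. Let $\Pi$ be a Poisson process of intensity one on $\R^2$, and for $\alpha,\beta>0$ put
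\begin{gather*}
S(\alpha,\beta):=\{(x,y):0\le x<\beta,\ 0\le x+y<\alpha\},\\
f(k,\alpha,\beta):=\E\Lambda_k(\Pi\cap S(\alpha,\beta)).
\end{gather*}
The area of $S(\alpha,\beta)$ is $\alpha\beta$.

\begin{prop}\label{pr:strip}
There is an increasing, concave, continuous function $\Phi:[0,\infty)\to[0,1]$ with $\Phi(0)=0$ and $\lim_{r\to\infty}\Phi(r)=1$ such that, for each $r\ge0$,
\begin{equation}\label{eq:strip}
\Bigl|\frac{f(r\alpha/\sqrt2,\alpha,\beta)}{\alpha\beta}-\Phi(r)\Bigr|\le\frac\alpha\beta+o(1)
\qquad\text{as }\alpha\to\infty,
\end{equation}
where the $o(1)$ term does not depend on $\beta$.
\end{prop}
\begin{proof}
Cutting along a vertical line and using Lemma~\ref{lm:basic}(a), we see that the increasing function $\beta\mapsto f(k,\alpha,\beta)$ is subadditive. By Fekete's lemma, $f(k,\alpha,\beta)/\beta$ converges as $\beta\to\infty$ to its infimum $g(k,\alpha)\in[0,\alpha]$.

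Two points of the strip $0\le x+y<\alpha$ are incomparable if their $x$-coordinates differ by at least $\alpha$. The set $S(\alpha,m(\beta+\alpha))$ contains $m$ translates of $S(\alpha,\beta)$ separated by such gaps, so $mf(k,\alpha,\beta)\le f(k,\alpha,m(\beta+\alpha))$ by the equality in Lemma~\ref{lm:basic}(a). Letting $m\to\infty$ gives $f(k,\alpha,\beta)\le(\beta+\alpha)g(k,\alpha)$, and thus
\begin{equation}\label{eq:fg}
0\le\frac{f(k,\alpha,\beta)}{\alpha\beta}-\frac{g(k,\alpha)}\alpha\le\frac\alpha\beta.
\end{equation}

Next, $S(\alpha+\alpha',\beta)$ is the disjoint union of $S(\alpha,\beta)$ and a translate of $S(\alpha',\beta)$. By Lemma~\ref{lm:basic}(c),
\begin{equation}\label{eq:super}
g(k+k',\alpha+\alpha')\ge g(k,\alpha)+g(k',\alpha').
\end{equation}
So the nonnegative function $g_r(\alpha):=g(r\alpha/\sqrt2,\alpha)$ is superadditive, and by Fekete's lemma again, $\Phi(r):=\lim_{\alpha\to\infty}g_r(\alpha)/\alpha\in[0,1]$ exists. Now \eqref{eq:strip} follows from \eqref{eq:fg}. Clearly $\Phi$ is increasing. It is concave because \eqref{eq:super} gives $g_{(1-t)r+tr'}(\alpha)\ge g_r((1-t)\alpha)+g_{r'}(t\alpha)$ for $0<t<1$. In particular, it is continuous on $(0,\infty)$.

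For the behavior at $0$ and $\infty$ we use a first-moment bound. If $\beta\ge\alpha$, then $S(\alpha,\beta)$ lies in an axis-parallel rectangle of area $2\beta^2$. The expected number of decreasing $m$-subsets of $\Pi$ in this rectangle is
\[
(2\beta^2)^m/(m!)^2\le(2e^2\beta^2/m^2)^m\le2^{-m}\qquad\text{for }m\ge6\beta,
\]
and the same is true of increasing subsets. Taking $\beta=\alpha\ge1$, we get $f(1,\alpha,\alpha)\le7\alpha$. Hence $g(k,\alpha)\le f(k,\alpha,\alpha)/\alpha\le7k$ and $\Phi(r)\le7r/\sqrt2$, so $\Phi(0)=0$ and $\Phi$ is continuous at $0$. Taking $\beta=n\alpha$ with $n\ge1$ fixed, we see from Lemma~\ref{lm:kappa}(c) that all of $\Pi\cap S(\alpha,\beta)$ is $\lfloor6\beta\rfloor$-decreasing with probability tending to one as $\alpha\to\infty$. Thus $f(6\beta,\alpha,\beta)/\alpha\beta\to1$, and \eqref{eq:strip} yields $\Phi(6\sqrt2\,n)\ge1-1/n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:phi}]
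Dilate by $\sqrt\gamma$ and put $\alpha=\sqrt{2\gamma}$. The intensity becomes one, and the rectangle becomes $\{0<x+y<\alpha,\ 0<y-x<\alpha\beta\}$. Its symmetric difference with $\{0\le x+y<\alpha,\ -\alpha\beta/2\le x<0\}$ has area at most $\alpha^2/2=\gamma$. The latter set is a translate of $S(\alpha,\alpha\beta/2)$ and has area $\beta\gamma$. By \eqref{eq:couple} and \eqref{eq:strip}, the mean of the ratio in the theorem is within $3/\beta+o(1)$ of $\Phi(r)$. By Theorem~\ref{th:var}, its variance is at most $1/\beta\gamma$.
\end{proof}

We will use Proposition~\ref{pr:strip} in the following rescaled form.

\begin{coro}\label{co:par}
Let $a,b,c,\beta,\delta>0$, and let $R=\{(x,y):x\in I,\ ax+by\in J\}$, where $I$ and $J$ are intervals of lengths $\beta\delta$ and $\delta$. If $\pi_\gamma$ is a Poisson process of intensity $c\gamma$ on $R$, then
\[
\limsup_{\gamma\to\infty}\bigl|\gamma^{-1}\E\Lambda_{\delta\sqrt\gamma}(\pi_\gamma)-L(c,ab)\mu(R)\bigr|\le\frac{c\mu(R)}{a\beta}.
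\]
\end{coro}
\begin{proof}
With $s=\sqrt{c\gamma/ab}$, the map $(x,y)\mapsto(sax,sby)$ preserves the order and makes the intensity one. Up to a null set, it takes $R$ to a translate of $S(\alpha,a\beta\alpha)$, where $\alpha=s\delta$. This set has area $c\gamma\mu(R)$, and $\delta\sqrt\gamma=r\alpha/\sqrt2$ with $r=\sqrt{2ab/c}$. Apply \eqref{eq:strip}.
\end{proof}

\section{Cutting the plane into bands}\label{sec:bands}

Throughout this section, fix a density domain and a function $v\in\U(\R^2)$ with $v_x,v_y>0$ almost everywhere. For $\delta>0$, define the \emph{bands} $B_j$ and the random variable $Z$ by
\[
B_j:=\{p:j\delta\le v(p)<(j+1)\delta\},\qquad
Z:=\sum_{j\in\Z}\Lambda_{\delta\sqrt\gamma}(\sigma_\gamma\cap B_j).
\]

\begin{prop}\label{pr:bands}
Let $\eps>0$. For every sufficiently small $\delta>0$, we have $\abs{Z/\gamma-F_\rho(v)}<\eps$ a.a.s.
\end{prop}

For the proof, take $\beta>0$ and cut the bands along the vertical lines $x\in\beta\delta\Z$. This partitions the plane into \emph{cells}
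\begin{gather*}
T=\{(x,y):x\in I,\ v(x,y)\in J\},\\
I=[i\beta\delta,(i+1)\beta\delta),\qquad J=[j\delta,(j+1)\delta),\qquad i,j\in\Z.
\end{gather*}
Let $\bar x$ denote the right endpoint of the interval $I$ containing $x$, and put
\[
N:=\{(x,y):v(\bar x,y)-v(x,y)<\delta\}.
\]
Once $N$ is removed, the cells of a band do not interact.

\begin{lemma}\label{lm:cut}
For any finite set $X$ and any $k\ge0$,
\[
0\le\sum_T\Lambda_k(X\cap T)-\sum_j\Lambda_k(X\cap B_j)\le\#(X\cap N).
\]
\end{lemma}
\begin{proof}
The first inequality is Lemma~\ref{lm:basic}(a). Suppose $p=(x,y)$ and $q\ge p$ lie in different cells of the same band. Then $(\bar x,y)\le q$, so $v(\bar x,y)-v(p)\le v(q)-v(p)<\delta$, and $p\in N$. The equality in Lemma~\ref{lm:basic}(a) therefore gives
\[
\Lambda_k(X\cap B_j)\ge\sum_{T\subseteq B_j}\Lambda_k\bigl((X\cap T)\setminus N\bigr).
\]
Sum over $j$ and use Lemma~\ref{lm:basic}(b).
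\end{proof}

Put $G:=L(\rho,v_xv_y)$, so that $0\le G\le\rho$ and $F_\rho(v)=\sum_T\norm G_T$. Define the \emph{error} of a cell by
\[
e(T):=\norm\rho_{T\cap N}+\limsup_{\gamma\to\infty}\bigl|\gamma^{-1}\E\Lambda_{\delta\sqrt\gamma}(\sigma_\gamma\cap T)-\norm G_T\bigr|.
\]
Both quantities inside the absolute value lie in $[0,\norm\rho_T]$, so $e(T)\le2\norm\rho_T$.

\begin{lemma}\label{lm:cell}
Fix $\beta>0$. For almost every $z$ with $\rho(z)>0$, the cell $T$ containing $z$ satisfies
\[
\limsup_{\delta\to0}\frac{e(T)}{\norm\rho_T}\le\frac2{\beta v_x(z)}.
\]
\end{lemma}
\begin{proof}
We may assume that $z$ is a Lebesgue point of $\rho$ and of $G$, and that $v$ is differentiable at $z$ with $a:=v_x(z)>0$ and $b:=v_y(z)>0$. Put $c:=\rho(z)$ and let $\ell$ be the affine function tangent to $v$ at $z$. We compare the cell $T=\{x\in I,\ v\in J\}$ with the parallelogram
\[
R:=\{x\in I,\ \ell\in J\},\qquad\mu(R)=\beta\delta^2/b.
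\]

Let $W:=z+[-\beta\delta,\beta\delta]\times[-H\delta,H\delta]$, where $H:=(a\beta+2)/b$. Then $\sup_W\abs{v-\ell}=o(\delta)$. The function $\ell$ equals $v(z)+2\delta$ at the north-west corner of $W$ and $v(z)-2\delta$ at the south-east corner. Since $v(z)\in J$, for small $\delta$ both $v$ and $\ell$ lie above $J$ at the first corner and below $J$ at the second. By monotonicity, $T\cup R\subseteq W$.

On $T\triangle R$, the value of $\ell$ is consequently within $o(\delta)$ of an endpoint of $J$. So $\mu(T\triangle R)=o(\delta^2)$, and since $z$ is a Lebesgue point,
\begin{equation}\label{eq:blow}
\norm{\rho1_T-c1_R}_{\R^2}=o(\delta^2),\qquad
\norm G_T=L(c,ab)\mu(R)+o(\delta^2).
\end{equation}
By \eqref{eq:blow}, \eqref{eq:couple} and Corollary~\ref{co:par}, the second term of $e(T)$ is at most $c\mu(R)/(a\beta)+o(\delta^2)$.

If $(x,y)\in R\cap N$, then $(x,y)$ and $(\bar x,y)$ both lie in $W$, so $a(\bar x-x)\le\delta+o(\delta)$. The vertical sections of $R$ have length $\delta/b$, whence
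\[
\mu(R\cap N)\le\delta^2/(ab)+o(\delta^2)=\mu(R)/(a\beta)+o(\delta^2).
\]
By \eqref{eq:blow}, the first term of $e(T)$ is thus also at most $c\mu(R)/(a\beta)+o(\delta^2)$. Finally, divide by $\norm\rho_T=c\mu(R)+o(\delta^2)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:bands}]
Adding a point changes $Z$ by at most one, so $\operatorname{Var}(Z/\gamma)\le\norm\rho_\Omega/\gamma$ by Theorem~\ref{th:var}. It therefore suffices to show that
\[
D(\delta):=\limsup_{\gamma\to\infty}\abs{\E Z/\gamma-F_\rho(v)}
\]
tends to zero with $\delta$. By Lemma~\ref{lm:cut},
\[
\abs{\E Z/\gamma-F_\rho(v)}\le\norm\rho_N+\sum_T\bigl|\gamma^{-1}\E\Lambda_{\delta\sqrt\gamma}(\sigma_\gamma\cap T)-\norm G_T\bigr|.
\]
The terms are dominated by the summable numbers $\norm\rho_T$, so
\[
D(\delta)\le\sum_Te(T)=\int_\Omega\rho\,q_\delta\,d\mu,
\]
where $q_\delta$ equals $e(T)/\norm\rho_T$ on the cell $T$ (and zero if $\norm\rho_T=0$). Since $q_\delta\le2$, the reverse Fatou lemma and Lemma~\ref{lm:cell} give
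\[
\limsup_{\delta\to0}D(\delta)\le\int_\Omega\rho\,\min\Bigl\{2,\frac2{\beta v_x}\Bigr\}\,d\mu.
\]
The left-hand side does not depend on $\beta$, and the right-hand side tends to zero as $\beta\to\infty$.
\end{proof}

\section{Two bounds, compactness and the main theorem}\label{sec:main}

We work in the setting of Theorem~\ref{th:main}. Let $\psi(x,y):=1/(1+e^{-x-y})$, a smooth function with values in $(0,1)$ and positive partial derivatives. Adding a small multiple of $\psi$ to a surface removes its flat parts, so that Proposition~\ref{pr:bands} applies.

\begin{prop}\label{pr:bounds}
Let $r>0$, $u\in\U_{0,r}(\Omega)$ and $\eps>0$.
\begin{enumerate}
\item A.a.s., $\Lambda_{r\sqrt\gamma}(\tau_\gamma)/\gamma>F_\rho(u)-\eps$.
\item There is an $\eta>0$ such that, a.a.s., every $P\subseteq\tau_\gamma$ with $\norm{\kappa_P/\sqrt\gamma-u}_\Omega<\eta$ satisfies $\#P/\gamma<F_\rho(u)+\eps$.
\end{enumerate}
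\end{prop}
\begin{proof}
Let $\theta>0$ be small, and extend $u$ to the plane by \eqref{eq:extend}. By dominated convergence, there is a $t\in(0,\theta)$ such that $v:=u+t\psi$ satisfies $\abs{F_\rho(v)-F_\rho(u)}<\theta$. By Proposition~\ref{pr:bands}, there is a $\delta\in(0,\theta)$ such that the bands of $v$ give
\begin{equation}\label{eq:Z}
\abs{Z/\gamma-F_\rho(u)}<2\theta\qquad\text{a.a.s.}
\end{equation}

(a) Since $0<v<r+\theta$, at most $(r+2\theta)/\delta$ bands are nonempty. By Lemma~\ref{lm:basic}(c) and (d), for large $\gamma$,
\[
Z\le\Lambda_{(r+2\theta)\sqrt\gamma}(\sigma_\gamma)\le(1+3\theta/r)\,\Lambda_{r\sqrt\gamma}(\sigma_\gamma).
\]
Replacing $\sigma_\gamma$ by $\tau_\gamma$ changes $\Lambda_{r\sqrt\gamma}$ by at most $\#(\sigma_\gamma\triangle\tau_\gamma)$. So (a) follows from \eqref{eq:Z} if $\theta$ is small enough.

(b) For $s>0$, let $A$ be the set of points $p$ such that
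\[
p+[-s,s]^2\subseteq\Omega\quad\text{and}\quad u(p+(s,s))-u(p-(s,s))\le\theta\delta.
\]
Each continuity point of $u$ in $\Omega$ belongs to $A$ for all small $s$, so we can fix $s$ with $\norm\rho_{\Omega\setminus A}<\theta$. Put $\eta:=\theta\delta s^2$.

Suppose $P\subseteq\tau_\gamma$ and that $w:=\kappa_P/\sqrt\gamma$ satisfies $\norm{w-u}_\Omega<\eta$. Then $\abs{w-u}\le2\theta\delta$ on $A$. Indeed, if $w(p)>u(p)+2\theta\delta$ for some $p\in A$, then $w-u>\theta\delta$ throughout $p+[0,s]^2$, contradicting the choice of $\eta$. The opposite deviation is excluded in the same way, using $p+[-s,0]^2$.

If $p_1\le\dots\le p_m$ form an increasing subset of $P\cap A\cap B_j$ of size $m$, then Lemma~\ref{lm:kappa}(b) gives
\begin{align*}
(m-1)/\sqrt\gamma&\le w(p_m)-w(p_1)\le u(p_m)-u(p_1)+4\theta\delta\\
&\le v(p_m)-v(p_1)+4\theta\delta\le(1+4\theta)\delta.
\end{align*}
By Lemma~\ref{lm:kappa}(c) and Lemma~\ref{lm:basic}(d), for large $\gamma$ we obtain
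\[
\#(P\cap\sigma_\gamma\cap A\cap B_j)\le\Lambda_{(1+4\theta)\delta\sqrt\gamma+1}(\sigma_\gamma\cap B_j)\le(1+5\theta)\Lambda_{\delta\sqrt\gamma}(\sigma_\gamma\cap B_j).
\]
Summing over $j$ yields
\[
\#P\le(1+5\theta)Z+\#(\sigma_\gamma\setminus A)+\#(\tau_\gamma\setminus\sigma_\gamma).
\]
The right-hand side does not depend on $P$. By \eqref{eq:Z} and the law of large numbers, it is a.a.s.\ less than $\bigl((1+5\theta)(F_\rho(u)+2\theta)+2\theta\bigr)\gamma$. This proves (b) if $\theta$ is small enough.
\end{proof}

The last ingredient is a form of Helly's selection principle.

\begin{lemma}\label{lm:compact}
$\U_{0,r}(\Omega)$ is compact in the pseudometric $\norm{u-w}_\Omega$.
\end{lemma}
\begin{proof}
Extend the members of a given sequence to the plane, and extract a subsequence $u_n$ that converges at all rational points. Extend the limit to $u\in\U_{0,r}(\R^2)$ by \eqref{eq:extend}. For rational points $q\le p\le q'$, we have
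\[
u(q)\le\liminf u_n(p)\le\limsup u_n(p)\le u(q').
\]
So $u_n\to u$ at the continuity points of $u$, hence almost everywhere. As $\mu(\Omega)<\infty$, bounded convergence gives $\norm{u_n-u}_\Omega\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
If $r=0$, then $P$ is empty, $\Fmax(0)=0$, and $u=0$ works. Let $r>0$. By Proposition~\ref{pr:bounds}(a), for every $\zeta>0$,
\begin{equation}\label{eq:lower}
\Lambda_{r\sqrt\gamma}(\tau_\gamma)/\gamma>\Fmax(r)-\zeta\qquad\text{a.a.s.}
\end{equation}

\smallskip\noindent\textbf{Claim.}
\emph{Let $K\subseteq\U_{0,r}(\Omega)$ be closed, and let $M$ be a number with $F_\rho(u)<M$ for all $u\in K$. Then there is a $\zeta>0$ such that, a.a.s., every $P\subseteq\tau_\gamma$ with $\kappa_P/\sqrt\gamma\in K$ satisfies $\#P/\gamma<M-\zeta$.}
\smallskip

To see this, apply Proposition~\ref{pr:bounds}(b) to each $u\in K$ with $\eps_u:=(M-F_\rho(u))/2$. It provides an open ball around $u$ in which the bound $\#P/\gamma<M-\eps_u$ holds a.a.s. By Lemma~\ref{lm:compact}, finitely many of these balls cover $K$, and we let $\zeta$ be the smallest of their numbers $\eps_u$.

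By Lemma~\ref{lm:kappa}(a), every $\lfloor r\sqrt\gamma\rfloor$-decreasing set $P$ has $\kappa_P/\sqrt\gamma\in\U_{0,r}(\Omega)$. Part (b) of the theorem thus follows from \eqref{eq:lower} and the claim, with $K=\U_{0,r}(\Omega)$ and any $M>\Fmax(r)$.

For part (a), let $K$ consist of those $w\in\U_{0,r}(\Omega)$ such that $\norm{w-u}_\Omega\ge\eps$ for every maximizer $u$ of $F_\rho$ in $\U_{0,r}(\Omega)$. We do not assume that maximizers exist. The set $K$ is closed and contains no maximizer, so the claim applies with $M=\Fmax(r)$. Comparing it with \eqref{eq:lower}, we find that, a.a.s., every maximal $P$ has $\kappa_P/\sqrt\gamma\notin K$. This says precisely that there is a maximizer within distance less than $\eps$ of $\kappa_P/\sqrt\gamma$.
\end{proof}

\section{Concavity, maximizers and limit shapes}\label{sec:F}

\begin{proof}[Proof of Theorem~\ref{th:F}]
(a) Theorem~\ref{th:main}(a) with $\tau_\gamma=\sigma_\gamma$ shows that a maximizer exists.

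(b) The function $(a,b)\mapsto\sqrt{ab}$ is concave on $[0,\infty)^2$, and $\Phi$ is increasing and concave. Hence $L(c,ab)$ is concave in $(a,b)$ for each $c$, and it remains to integrate.

(c) Clearly $\Fmax$ is increasing. It is concave by (b), since $(1-t)u+tw\in\U_{(1-t)r+tr'}(\Omega)$ whenever $u\in\U_r(\Omega)$, $w\in\U_{r'}(\Omega)$ and $0\le t\le1$. So it is continuous on $(0,\infty)$. Given $\eps>0$, take $\eta$ from Proposition~\ref{pr:bounds}(b) with $u=0$. If $r\mu(\Omega)<\eta$, every $\lfloor r\sqrt\gamma\rfloor$-decreasing set $P$ has $\norm{\kappa_P/\sqrt\gamma}_\Omega<\eta$, so $\Fmax(r)\le\eps$ by Theorem~\ref{th:main}(b). This is continuity at $0$. Finally, $F_\rho(r\psi)\le\Fmax(r)\le\norm\rho_\Omega$, and $F_\rho(r\psi)\to\norm\rho_\Omega$ as $r\to\infty$ because $\Phi$ tends to one.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{co:shape}]
Greene's theorem \cite{Gr} states that $\Lambda_k(\tau_\gamma)=\lambda_1+\dots+\lambda_k$ for every positive integer $k$. Let $0<h<r$, and put $k=\lfloor r\sqrt\gamma\rfloor$ and $k_\pm=\lfloor(r\pm h)\sqrt\gamma\rfloor$. Since the $\lambda_i$ decrease, for large $\gamma$ we have
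\[
\frac{\Lambda_{k_+}(\tau_\gamma)-\Lambda_k(\tau_\gamma)}{k_+-k}\le\lambda_{k+1}\le\frac{\Lambda_k(\tau_\gamma)-\Lambda_{k_-}(\tau_\gamma)}{k-k_-}.
\]
After division by $\sqrt\gamma$, the outer terms converge in probability to the right and left difference quotients of $\Fmax$ at $r$ with step $h$, by Theorem~\ref{th:main}(b). Let $h\to0$.
\end{proof}

\section{Future research}\label{sec:future}

Our argument does not identify $\Phi$. In particular, it does not settle the conjecture of \cite{Sj} that $\Phi'(r)=\max\{\sqrt2-r,0\}$. That paper also asks for a version of the theorem in higher dimensions. Bands and cells have evident analogues there, since their definition uses only the coordinatewise order. We expect the method to extend, but we have not carried this out.

\end{document}
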